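# Monteiro-Svaiter Acceleration Without Momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the regularized Newton method attains the accelerated rate on logistic regression, and on every quasi-self-concordant function, with no momentum. For quasi-self-concordance constant $M$ and initial distance $R$, iterating a Monteiro-Svaiter (MS) Newton oracle with a small tolerance reaches error $\epsilon$ in $O((1+MR)^{2/3}\log\frac1\epsilon)$ Hessian evaluations. Earlier momentum-free bounds are linear in $MR$. The new bound requires no knowledge of $M$ or $R$, and is optimal up to logarithmic factors among deterministic second-order methods. Up to such factors it also holds for the adaptive oracles of Carmon, Hausler, Jambulapati, Jin and Sidford, who asked whether iterating their oracle is optimal. If only the Hessian is assumed Lipschitz, we show that the answer is no: for every tolerance the error after $t$ steps can be of order $t^{-7/3}$, whereas momentum gives $t^{-7/2}$.

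## 1 Introduction

We study the minimization of $F=f+\psi$ on $\mathbb R^d$, where $\psi$ is closed, proper and convex, and $f$ is convex, $C^3$ and *$M$-quasi-self-concordant* [3, 17]:

$$|\nabla^3f(x)[u,u,v]|\le M\,\langle u,\nabla^2f(x)u\rangle\,\|v\|\qquad\text{for all }x,u,v.\tag{1}$$

The main example is logistic regression, where $M$ is the largest norm of a feature vector and $\psi$ may be a penalty or a constraint. For $\psi=0$, the basic second-order method is the regularized Newton iteration

$$x_{t+1}=x_t-(\nabla^2f(x_t)+\lambda_tI)^{-1}\nabla f(x_t).\tag{2}$$

Condition (1) keeps the Hessian stable in balls of radius $1/M$. Existing analyses of (2) rely on steps of about this length, and give iteration bounds proportional to $M$ times the distance to be travelled [8, 12]. The momentum scheme of Monteiro and Svaiter [14] reduces the count to about $(MR)^{2/3}$, where $R$ is the initial distance to a solution [4, 5, 8]. This suggests that momentum buys a polynomial speedup.

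Experiments suggest otherwise. Carmon et al. [4] designed an optimal MS scheme and an adaptive rule for $\lambda_t$. On logistic regression, they found that the rule converged much faster once they removed their momentum scheme. They left two questions for future work. What structure of logistic regression do Newton steps exploit? And is the plain iteration of their oracle optimal in the worst case?

### 1.1 Our contributions

We show that (2) is already an accelerated method if $\lambda_t$ is chosen by the MS error test with a small tolerance $\sigma$. Ignoring logarithms, it needs

$$\sigma MR+\sqrt{MR/\sigma}$$

iterations, which is $(MR)^{2/3}$ for the best $\sigma$. Setting $\sigma=T^{-1/2}$ in a run of $T$ iterations achieves this without knowing $M$ or $R$. The method decreases the objective at every step and carries no auxiliary vectors. Section 2 gives the convergence theorem, which applies to general MS oracles.

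The structure we use is a single inequality (Section 3.1). Under (1), the error of the linearized gradient is at most $M$ times the Bregman divergence of the step, *however long the step is*. So a step can be cut short only by meeting curvature, and meeting curvature reduces the gradient norm.

We give a composite oracle whose bound is never worse than the best published bound with momentum (Section 3.2). We then show that the exact and the MinRes oracles of [4] give the same rate, up to logarithmic factors, once their tolerance is small (Section 3.3).

Section 4 shows that both assumptions matter. The term $\sigma MR$ is unavoidable for the iteration of [4]. For functions that only have a Lipschitz Hessian, that iteration is polynomially suboptimal for every $\sigma$. The second question of [4] thus has a positive answer for the class that contains logistic regression, and a negative answer for the Lipschitz-Hessian class.

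### 1.2 Limitations and outlook

Our guarantees are worst-case bounds, and we report no experiments. They show that momentum cannot improve the worst-case exponent under (1). They do not explain why Newton's method with $\lambda_t=0$ often converges in a handful of steps. They also do not cover the tolerance $\sigma=\frac12$ used in the experiments of [4], which Theorem 4 shows is suboptimal in the worst case. Finally, our Lipschitz-Hessian lower bound concerns the iteration of [4], not all momentum-free methods.

### 1.3 Additional related work

**Quasi-self-concordant optimization.** Condition (1) goes back to Bach [3]. Karimireddy, Stich and Jaggi [12] prove linear rates for trust-region methods under Hessian stability, and Doikov [8] proves an $O(MD\log\frac1\epsilon)$ bound for (2), where $D$ is the diameter of the initial sublevel set. The exponent $2/3$ is due to Carmon et al. [5], who also prove a matching lower bound for ball oracles. Our Lemma 1 starts from the same Taylor formula as Doikov's gradient estimate. That estimate grows exponentially with the step length, and we avoid this by keeping the Bregman divergence in the bound.

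**Second-order rates with and without momentum.** For Lipschitz Hessians, cubic and gradient regularization give the rate $O(t^{-2})$ [13, 15], while the optimal rate is $t^{-7/2}$ [2, 4]. Recent work develops new accelerated Newton schemes, including a primal one [9] and parameter-free ones under generalized smoothness [10]. For first-order methods, step sizes alone improve gradient descent to about $t^{-1.27}$ [1], which is short of the optimal $t^{-2}$.

**Techniques.** The relative error test originates with Solodov and Svaiter [16]. Exact proximal steps are known not to increase the gradient norm [11], and our analysis measures the decrease for inexact steps. Trading long steps against progress in a second potential is reminiscent of width reduction for maximum flow [7].

## 2 Removing momentum from the Monteiro-Svaiter framework

Throughout, $x_0$ is a starting point with a subgradient $g_0\in\partial F(x_0)$, and $x_\star$ is any comparison point. We write

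$$R=\|x_0-x_\star\|,\qquad \Lambda=1+\ln\frac{\|g_0\|R}{\epsilon}.$$

We assume $0<\epsilon\le\|g_0\|R$, since otherwise $x_0$ is already accurate enough. The letters $c$ and $C$ denote positive absolute constants.

**Definition 1** (MS oracle [4, 14]). Given $x$, a *$\sigma$-MS oracle* returns a point $x^+$, a subgradient $g^+\in\partial F(x^+)$ and $\lambda>0$ such that

$$\|g^++\lambda(x^+-x)\|\le\sigma\lambda\|x^+-x\|.\tag{3}$$

> **Algorithm 1: MS iteration.** For $t=0,1,\ldots$, set $(x_{t+1},g_{t+1},\lambda_t)=\mathcal O(x_t)$.

Let $s_t=x_{t+1}-x_t$. When $g_t\ne0$, we define the *dissipation* of step $t$ as

$$q_t=\frac{2\lambda_t\langle g_{t+1}-g_t,s_t\rangle+\|g_t+\lambda_ts_t\|^2}{\|g_t\|^2}.$$

Both terms in the numerator are nonnegative. Expanding the squares gives the identity

$$\|g_{t+1}\|^2=(1-q_t)\|g_t\|^2+\|g_{t+1}+\lambda_ts_t\|^2.\tag{4}$$

Thus an error of relative size $\sigma$ in (3) increases the squared gradient norm by a relative amount of only $O(\sigma^2)$.

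Accelerated MS schemes are analyzed through lower bounds on the step length. We use a bound that also gives credit for dissipation.

**Definition 2** (Dissipation bound). A block $I$ of consecutive steps satisfies an *$(M,\kappa)$-dissipation bound* if

$$\Big(\sigma^2+\sum_{t\in I}q_t\Big)\Big(\sigma+M\sum_{t\in I}\|s_t\|\Big)\ge\frac\sigma\kappa .$$

**Theorem 1.** *Let $F$ be closed and convex, let $J\ge1$ be an integer and let $\kappa\ge1$. Run Algorithm 1 with a $\sigma$-MS oracle, where*

$$0<\sigma^2\le\min\Big\{\frac1{16\Lambda},\frac1{20J\kappa}\Big\}.$$

*Suppose that every block of $J$ consecutive steps with $g_t\neq0$ and $\lambda_t>\epsilon/R^2$ satisfies an $(M,\kappa)$-dissipation bound. Then $F(x_T)\le F(x_\star)+\epsilon$ whenever $T\ge CJ^2\kappa\,\mathcal T(\sigma)$, where*

$$\mathcal T(\sigma)=\Lambda+\sigma MR\,\Lambda^{1/2}+(MR/\sigma)^{1/2}\Lambda^{3/4}.$$

**Proof sketch.** The full proof is in Appendix A. Until the target accuracy is reached, the run has two budgets. The gradient cannot be very small, so (4) gives $\sum_tq_t=O(\Lambda+\sigma^2T)$. The steps are nearly proximal, which gives $\sum_t\|s_t\|=O(R\sqrt\Lambda)$.

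Take $J=1$, $\kappa=O(1)$ and $\sigma=T^{-1/2}$, and ignore $\Lambda$. A typical step then has dissipation $O(1/T)$ and length $O(R/T)$. For large $T$, the dissipation bound forces $MR/T^2\gtrsim T^{-1/2}$, that is, $T\lesssim(MR)^{2/3}$.

## 3 MS oracle implementations

This section shows that adaptive Newton oracles satisfy dissipation bounds. Table 1 summarizes the results. Proofs not given here are in Appendix B.

| Method | Momentum | Hessian evaluations |
|---|---|---|
| Trust region, gradient regularization [8, 12] | no | $O(MD\log\frac1\epsilon)$ |
| Accelerated ball-constrained Newton [4, 5] | yes | $O((MR)^{2/3}\log\frac1\epsilon)$ |
| Algorithms 1 and 2, $\sigma=T^{-1/2}$ | no | $O((MR)^{2/3}\Lambda)$ |
| Algorithms 1 and 2, tuned $\sigma$ | no | $O((MR\Lambda)^{2/3}+\Lambda\sqrt{MR})$ |
| Algorithm 1 with the oracles of [4] | no | $\widetilde O(\sigma MR+\sqrt{MR/\sigma})$ |
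| Any deterministic method | either | $\widetilde\Omega((MR)^{2/3})$ |

**Table 1.** Complexity for quasi-self-concordant functions with $MR\ge1$. Tildes hide logarithmic factors.

### 3.1 The structure that Newton steps exploit

Fix $x$ and let $H=\nabla^2f(x)$. Define the Bregman divergence and the linearization error

$$B(s)=f(x+s)-f(x)-\langle\nabla f(x),s\rangle,\qquad E(s)=\nabla f(x+s)-\nabla f(x)-Hs.$$

**Lemma 1.** *If $f$ satisfies (1), then $\|E(s)\|\le MB(s)$ for all $s$.*

*Proof.* For a unit vector $v$, Taylor's formula and (1) give

$$\langle E(s),v\rangle=\int_0^1(1-\tau)\nabla^3f(x+\tau s)[s,s,v]\,d\tau\le M\int_0^1(1-\tau)\langle s,\nabla^2f(x+\tau s)s\rangle\,d\tau=MB(s).\qquad\square$$

A consequence is that $B$ is stable under displacements of size $1/M$, even far from $x$.

**Lemma 2.** *If $f$ satisfies (1) and $M\|z-w\|\le1$, then $B(z)\le3\big(B(w)+|\langle Hz,z-w\rangle|\big)$.*

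*Proof.* Let $\xi=w+\tau(z-w)$ and $\beta(\tau)=B(\xi)$ for $\tau\in[0,1]$. We have $\nabla B(\xi)=H\xi+E(\xi)$. Since $H\succeq0$, we also have $\langle H\xi,z-w\rangle\le\langle Hz,z-w\rangle$. Lemma 1 therefore gives $\beta'\le|\langle Hz,z-w\rangle|+\beta$, and Grönwall's inequality completes the proof. $\square$

To see how Lemma 1 produces dissipation, define the regularized Newton step

$$s(\lambda)=\operatorname*{argmin}_s\Big\{\langle\nabla f(x),s\rangle+\tfrac12\langle s,Hs\rangle+\tfrac\lambda2\|s\|^2+\psi(x+s)\Big\}.\tag{5}$$

For $s=s(\lambda)$, the vector $g^+=E(s)-\lambda s$ is a subgradient of $F$ at $x+s$. Condition (3) becomes $\|E(s)\|\le\sigma\lambda\|s\|$. We call $\lambda$ *valid* if this holds.

Let $g\in\partial F(x)$ be the current subgradient and let $q$ be the dissipation of the step. Convexity of $f$ and $\psi$ gives $B(s)\le\langle g^+-g,s\rangle$. The definition of $q$ then yields

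$$B(s)\le\frac{q\|g\|^2}{2\lambda},\qquad\text{and}\qquad q\le\tfrac14\ \Longrightarrow\ \|g\|\le2\lambda\|s\|.\tag{6}$$

Suppose that $\|E(s)\|=\sigma\lambda\|s\|$, as happens at a smallest valid $\lambda>0$. If $q\le\frac14$, then Lemma 1 and (6) give $\sigma\lambda\|s\|\le2Mq\lambda\|s\|^2$, so $qM\|s\|\ge\sigma/2$. If $q>\frac14$, then $q\sigma>\sigma/4$. In both cases the step satisfies an $(M,4)$-dissipation bound.

### 3.2 A finely bisected Newton oracle

Exact equality is not needed. It suffices to bracket a boundary of the set of valid $\lambda$ closely.

> **Algorithm 2.** Input: $x$. Parameters: $\sigma\in(0,\frac12]$ and $\lambda_{\min}>0$.
> 1. If $\lambda_{\min}$ is valid, return its step (5).
> 2. Set $\lambda'=\lambda_{\min}$. Set $\lambda=2^{2^j}\lambda_{\min}$ for the least $j\ge0$ that makes $\lambda$ valid.
> 3. While $\lambda>(1+\sigma^2)\lambda'$, test $\sqrt{\lambda\lambda'}$. Assign it to $\lambda$ if it is valid, and to $\lambda'$ otherwise.
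> 4. Return the step (5) for $\lambda$.

**Theorem 2.** *Let $f$ satisfy (1). Algorithm 2 is a $\sigma$-MS oracle that evaluates one Hessian. For any $g\in\partial F(x)$, it solves*

$$O\Big(\log\tfrac1\sigma+\log\log\big(4+\tfrac{M\|g\|}{\sigma\lambda_{\min}}\big)\Big)$$

*subproblems (5). If $g\ne0$ and it returns $\lambda>\lambda_{\min}$, the step satisfies an $(M,48)$-dissipation bound.*

For $\psi=0$, each subproblem is one linear system.

**Corollary 1.** *Let $f$ satisfy (1), and run Algorithm 1 with Algorithm 2 and $\lambda_{\min}\le\epsilon/R^2$. For every $\sigma\le1/(31\sqrt\Lambda)$, we have $F(x_T)\le F(x_\star)+\epsilon$ once $T\ge C\,\mathcal T(\sigma)$. In particular:*

*(a) With $\sigma=T^{-1/2}$, it suffices that $T\ge C(1+MR)^{2/3}\Lambda$.*

*(b) With $\sigma=\min\{1/(31\sqrt\Lambda),\,(\sqrt\Lambda/(MR))^{1/3}\}$, it suffices that $T\ge C\big((MR\Lambda)^{2/3}+\Lambda\sqrt{1+MR}\big)$.*

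The floor $\lambda_{\min}$ enters the cost only through a double logarithm, so it can be taken extremely small.

**Examples.** For logistic regression with features of norm at most $1$, we have $M=1$. Starting from $x_0=0$, with or without an $\ell_1$ or ridge penalty, we need $O((1+\|x_\star\|)^{2/3}\log(2+\|x_\star\|/\epsilon))$ Hessians. Since $x_\star$ need not be a minimizer, this covers separable data. For $n$ points with margin $\gamma$, taking $R=\ln(4n)/\gamma$ and $\epsilon=1/(4n)$ gives a separating hyperplane in $\widetilde O(\gamma^{-2/3})$ steps.

A linear change of variables lets us replace $I$ in (2) by any fixed positive definite matrix. Consider $\ell_\infty$ regression with a full-column-rank matrix $A$ of $n$ rows and initial residual at most $1$. In the norm $\|Ax\|$, its softmax smoothing has $M=\widetilde O(1/\epsilon)$ [5] and $R\le2\sqrt n$. The iteration therefore takes $\widetilde O(n^{1/3}\epsilon^{-2/3})$ steps.

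### 3.3 The adaptive oracles of Carmon et al.

Now let $\psi=0$. The oracles $\mathcal O_{\mathsf{aMSN}}$ and $\mathcal O_{\mathsf{aMSN\text{-}fo}}$ are Algorithms 2 and 3 of [4]. For each tested $\lambda$, they compute a trial step $s$ with

$$\|(H+\lambda I)s+\nabla f(x)\|\le\tfrac12\sigma\lambda\|s\|.\tag{7}$$

The first solves the linear system exactly, and the second uses MinRes. A tested $\lambda$ is valid if $x+s$ satisfies (3). With the lazy option off, both return a valid $\lambda$ such that $\lambda/2$ is invalid. To ensure termination, we stop the downward search at the first valid $\lambda\le\lambda_{\min}$ and return it. Here again $\lambda_{\min}\le\epsilon/R^2$.

A factor-2 bracket is too coarse for a one-step bound, because the curvature that invalidates $\lambda/2$ may lie entirely beyond the accepted step. However, the following steps halve the distance to that curvature until they meet it.

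**Theorem 3.** *Let $f$ satisfy (1), let $\sigma\le\frac12$ and let $J=\lceil\log_2\frac1\sigma\rceil+1$. Consider $J$ consecutive steps with nonzero gradients in which all trial steps satisfy (7), each $\lambda_t$ is valid and each $\lambda_t/2$ is invalid. These steps satisfy an $(M,CJ^2)$-dissipation bound.*

**Corollary 2.** *Let $f$ satisfy (1) and let $\sigma\le c/\sqrt\Lambda$. Iterating either oracle of [4] gives $f(x_T)\le f(x_\star)+\epsilon$ once $T\ge C\,\mathcal T(\sigma)\log^4\frac1\sigma$. In particular, both bounds of Corollary 1 hold up to factors polylogarithmic in $MR$ and $\Lambda$.*

## 4 Lower bounds

We first consider the exact iteration tested in [4], namely

$$(x_{t+1},\lambda_{t+1})=\mathcal O_{\mathsf{aMSN}}(x_t;\lambda_t/2),\tag{8}$$

where the second argument is the oracle's first guess for $\lambda$. In this section $R$ is the distance from $x_0$ to the minimizer. The proofs are in Appendix C.

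**Theorem 4.** *Fix $\sigma\in(0,1)$, $\lambda_0>0$ and $T\ge1$, and consider the iteration (8).*

*(a) There is an $M$-quasi-self-concordant $f$ on $\mathbb R^2$ with $MR\le500\,T/\sigma$ and $f(x_T)-\min f\ge\frac14\|\nabla f(x_0)\|R$.*

*(b) There is a convex $f$, in dimension at most two and with $L_2$-Lipschitz Hessian, such that*

$$f(x_T)-\min f\ \ge\ cL_2R^3\max\Big\{\frac{\sigma}{T^2},\ \frac1{1+\sigma T^2+\sigma^2T^3}\Big\}\ \ge\ \frac{cL_2R^3}{3T^{7/3}}.$$

Part (a) shows that the term $\sigma MR$ in Corollary 2 is necessary. For part (b), recall that the same oracle with momentum has error $O(L_2R^3T^{-7/2})$ at constant $\sigma$ [4]. Momentum is therefore provably useful for that oracle on the Lipschitz-Hessian class.

To justify calling Corollary 1 optimal, we include a standard chain construction in the style of [2, 5, 6]. We claim no novelty for it.

**Proposition 1.** *For every $T\ge2$ and every deterministic algorithm that makes $T$ queries to $(f,\nabla f,\nabla^2f)$, there is a $6$-quasi-self-concordant $f$ on $\mathbb R^{2T+2}$ on which the output has error at least $\frac12$. For $x_0=0$ it satisfies $R=O(T^{3/2}\log T)$ and $\|\nabla f(x_0)\|=O(T^2\log T)$.*

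Hence $\Omega((MR/\log MR)^{2/3})$ queries are necessary, already when $\Lambda=O(\log MR)$.

## A Proof of Theorem 1

Write $\delta_t=F(x_t)-F(x_\star)$. We assume that $\delta_T>\epsilon$ and bound $T$ from above.

### A.1 Descent

Condition (3) and $\sigma\le\frac12$ give $-\langle g_{t+1},s_t\rangle\ge\frac12\lambda_t\|s_t\|^2$. By convexity,

$$\tfrac12\lambda_t\|s_t\|^2\le\delta_t-\delta_{t+1}\le\|g_t\|\|s_t\|.\tag{9}$$

Hence $\delta_t>\epsilon$ and $g_t\ne0$ for all $t\le T$. Also $\lambda_t\|s_t\|\le2\|g_t\|$, so

$$\|g_{t+1}+\lambda_ts_t\|\le2\sigma\|g_t\|.\tag{10}$$

### A.2 The length of the path

Define

$$u_t=x_t-x_\star,\qquad\rho=\max_{t\le T}\|u_t\|,\qquad S=\sum_{t<T}\|s_t\|,\qquad\omega_t=\frac{2\delta_{t+1}}{\lambda_t}+\|s_t\|^2.$$

Using (3) and $\langle g_{t+1},u_{t+1}\rangle\ge\delta_{t+1}$, we get

$$\|u_{t+1}\|^2=\|u_t\|^2+2\langle s_t,u_{t+1}\rangle-\|s_t\|^2\le\|u_t\|^2-\omega_t+2\sigma\rho\|s_t\|.$$

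Summing shows that $\rho^2$ and $\sum_{t<T}\omega_t$ are both at most $Q:=R^2+2\sigma\rho S$.

Next, the function $y\mapsto y/(y+\delta_{t+1})$ is increasing, so (9) gives

$$\ln\frac{\delta_t}{\delta_{t+1}}\ge\frac{\delta_t-\delta_{t+1}}{\delta_t}\ge\frac{\lambda_t\|s_t\|^2/2}{\lambda_t\|s_t\|^2/2+\delta_{t+1}}=\frac{\|s_t\|^2}{\omega_t}.$$

Since $\delta_0\le\|g_0\|R$, the Cauchy–Schwarz inequality yields $S^2\le Q\ln(\delta_0/\delta_T)\le Q\Lambda$. Therefore

$$Q\le R^2+2\sigma\sqrt\Lambda\,Q\le R^2+Q/2,$$

and so $Q\le2R^2$. We conclude that

$$\rho\le\sqrt2R,\qquad S\le R\sqrt{2\Lambda},\qquad\delta_{t+1}\le\lambda_tR^2.\tag{11}$$

The last inequality shows that $\lambda_t>\epsilon/R^2$ for every $t<T$. Thus every block of $J$ steps satisfies the dissipation bound.

### A.3 Total dissipation

By (4) and (10),

$$\|g_{t+1}\|^2\le(1-q_t+4\sigma^2)\|g_t\|^2\le\exp(4\sigma^2-q_t)\|g_t\|^2.$$

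By convexity and (11), $\|g_T\|\ge\delta_T/\rho\ge\epsilon/(\sqrt2R)$. Hence

$$\sum_{t<T}q_t\le4\sigma^2T+2\Lambda.\tag{12}$$

### A.4 Completing the proof

We may assume $T\ge J$. Take $m=\lfloor T/J\rfloor$ disjoint blocks of $J$ steps, so that $T\le2Jm$. Sum the square roots of their dissipation bounds and apply Cauchy–Schwarz. With (11) and (12), this gives

$$\frac{m^2\sigma}{\kappa}\le\big(10J\sigma^2m+2\Lambda\big)\big(m\sigma+MR\sqrt{2\Lambda}\big).$$

Since $\sigma^2\le1/(20J\kappa)$, the term $10J\sigma^3m^2$ is at most half of the left side. Therefore

$$\frac{m^2\sigma}{2\kappa}\le2\Lambda\sigma m+10J\sigma^2m\,MR\sqrt{2\Lambda}+2\Lambda\,MR\sqrt{2\Lambda}.$$

One of the three terms on the right is at least a third of the left side. It follows that

$$m=O\big(\kappa\Lambda+\kappa J\sigma MR\Lambda^{1/2}+(\kappa MR/\sigma)^{1/2}\Lambda^{3/4}\big).$$

Hence $T\le2Jm=O(J^2\kappa\,\mathcal T(\sigma))$. $\square$

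## B Proofs for Section 3

### B.1 Analysis of Algorithm 2

*Proof of Theorem 2.* Write $G=\|g\|$ and $\|v\|_H^2=\langle v,Hv\rangle$. For $s=s(\lambda)$, the optimality condition of (5) is

$$-\nabla f(x)-Hs-\lambda s\in\partial\psi(x+s).\tag{13}$$

Comparing this with $g-\nabla f(x)\in\partial\psi(x)$, monotonicity of $\partial\psi$ gives $\|s\|_H^2+\lambda\|s\|^2\le G\|s\|$. Hence

$$\|s\|\le G/\lambda,\qquad\|s\|_H^2\le G\|s\|\le G^2/\lambda.\tag{14}$$

**Number of subproblems.** If $\lambda\ge3MG/\sigma$, then $M\|s\|\le1$. Lemma 1 and Lemma 2 with $w=0$ give

$$\|E(s)\|\le3M\|s\|_H^2\le3MG\|s\|\le\sigma\lambda\|s\|,$$

so $\lambda$ is valid. This bounds $j$ in step 2 by the stated double logarithm. Each pass through step 3 halves $\log(\lambda/\lambda')$, so there are $j+O(\log\frac1\sigma)$ passes. The returned $\lambda$ is always valid.

**Dissipation.** Suppose the algorithm returns $\lambda>\lambda_{\min}$. Then $\lambda=(1+\theta)\lambda'$, where $0<\theta\le\sigma^2$ and $\lambda'$ is invalid. Let $s=s(\lambda)$ and $s'=s(\lambda')$. Applying monotonicity to (13) at $\lambda$ and at $\lambda'$ gives

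$$\|s'-s\|_H^2+\lambda'\|s'-s\|^2\le\theta\lambda'\langle s,s'-s\rangle.$$

Together with (14), this implies

$$\|s'-s\|\le\sigma^2\|s\|,\qquad\|s'-s\|_H^2\le\sigma^4G^2/\lambda.$$

The dissipation bound is immediate if $q>\frac14$. It is also immediate if $M\|s'-s\|>1$, because then $\sigma^2M\|s\|>1$.

In the remaining case we apply Lemma 2. We have

$$|\langle Hs',s'-s\rangle|\le\|s\|_H\|s'-s\|_H+\|s'-s\|_H^2\le2\sigma^2G^2/\lambda.$$

Both parts of (6) then give

$$B(s')\le6(q+\sigma^2)G^2/\lambda\le24(q+\sigma^2)\lambda\|s\|^2.$$

On the other hand, $\lambda'$ is invalid, so Lemma 1 gives

$$MB(s')>\sigma\lambda'\|s'\|\ge\sigma\frac{1-\sigma^2}{1+\sigma^2}\lambda\|s\|\ge\tfrac12\sigma\lambda\|s\|.$$

Combining the last two displays yields $(q+\sigma^2)M\|s\|>\sigma/48$. $\square$

*Proof of Corollary 1.* Apply Theorem 1 with $J=1$ and $\kappa=48$. The conditions on $\sigma$ hold because $31^2\ge20\cdot48$ and $\Lambda\ge1$.

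For (a), suppose $T\ge K(1+MR)^{2/3}\Lambda$ with $K$ large. Then $\sigma\le1/\sqrt{K\Lambda}$, and the three terms of $\mathcal T(T^{-1/2})$ are at most $T/K$, $T/K^{3/2}$ and $T/K^{3/4}$.

For (b), if $\sigma=(\sqrt\Lambda/(MR))^{1/3}$, the last two terms of $\mathcal T(\sigma)$ both equal $(MR\Lambda)^{2/3}$. Otherwise $MR=O(\Lambda^2)$, and both terms are $O(\Lambda\sqrt{MR})$. $\square$

### B.2 Analysis of the factor-2 oracles

*Proof of Theorem 3.* Number the steps $0,\ldots,J-1$. Let $H_t$, $B_t$ and $E_t$ refer to the point $x_t$, and let $s_t'$ be the rejected trial step for $\lambda_t/2$. Put

$$D=\sigma^2+\sum_tq_t,\qquad S=\sum_t\|s_t\|,\qquad\varphi=J\sqrt D,\qquad G=\|g_0\|.$$

Suppose for contradiction that $\varphi^2(\sigma+MS)\le c\sigma$ for a sufficiently small absolute constant $c$. Since $\sigma\le\varphi$, this implies

$$\varphi^2\le c,\qquad M\varphi^2S\le c\sigma,\qquad M\varphi S\le c.\tag{15}$$

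Below, $O(\cdot)$ hides absolute constants independent of $c$, and bounds the norm when applied to vectors.

**The gradient is nearly constant.** We have $\|g_t+\lambda_ts_t\|\le\sqrt D\|g_t\|$. By (10), it follows that $\|g_{t+1}-g_t\|\le3\sqrt D\|g_t\|$. Hence $g_t=g_0+O(\varphi G)$ for all $t\le J$.

Summing (4) gives $\|g_t\|^2=G^2+O(JDG^2)=G^2+O(\varphi^2G^2)$. Let $u=-g_0/G$. Since $2\langle g_t-g_0,g_0\rangle=\|g_t\|^2-G^2-\|g_t-g_0\|^2$, we obtain

$$g_t-g_0=O(\varphi G),\qquad\langle g_t-g_0,u\rangle=O(\varphi^2G).\tag{16}$$

**All steps are nearly parallel.** Let

$$r_t=(H_t+\lambda_tI)s_t+g_t,\qquad r_t'=(H_t+\tfrac{\lambda_t}2I)s_t'+g_t.$$

Any trial step satisfying (7) has $\lambda\|s\|\le2\|g_t\|$, so both residuals have norm at most $\sigma\|g_t\|$. Thus $H_ts_t=r_t-(g_t+\lambda_ts_t)=O(\varphi G)$. Moreover,

$$H_ts_t'=H_t(H_t+\tfrac{\lambda_t}2I)^{-1}(r_t'-r_t)+(H_t+\lambda_tI)(H_t+\tfrac{\lambda_t}2I)^{-1}H_ts_t=O(\varphi G),$$

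because the two matrix factors have norms at most $1$ and $2$. With $\ell_t=G/\lambda_t$, we get

$$s_t=\ell_t(u+O(\varphi)),\qquad s_t'=2\ell_t(u+O(\varphi)).$$

Since $\lambda_t/2$ is invalid, $\|E_t(s_t')+r_t'\|>\sigma\frac{\lambda_t}2\|s_t'\|$. Lemma 1 and (7) then give

$$MB_t(s_t')\ge\|E_t(s_t')\|>\tfrac14\sigma\lambda_t\|s_t'\|\ge\tfrac14\sigma G.\tag{17}$$

**The path does not pass a rejected point.** Let $W_t=\sum_{\tau=t}^{J-1}\ell_\tau$, so that $W_t\le2S$. Let $w_t=x_J-x_t=W_t(u+O(\varphi))$. By convexity and (16),

$$B_t(w_t)\le\langle g_J-g_t,w_t\rangle=O(\varphi^2GS).$$

Suppose that $W_t\ge2\ell_t$, and put $w=(2\ell_t/W_t)w_t$. The function $B_t$ is convex, nonnegative and zero at the origin, so $B_t(w)\le B_t(w_t)$. Also $s_t'-w=O(\varphi S)$, so $M\|s_t'-w\|\le1$ by (15). Lemma 2 now gives

$$MB_t(s_t')=O(M\varphi^2GS)=O(c\sigma G),$$

which contradicts (17). Hence $W_t<2\ell_t$ for all $t$, and therefore $W_{t+1}=W_t-\ell_t<W_t/2$ for $t<J-1$.

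**The last step is too short to be rejected.** Let $t=J-1$. The halving gives $\ell_t=W_t\le2^{1-J}W_0\le2\sigma S$. Thus $\|s_t'\|=O(\sigma S)$, and $M\|s_t'\|\le1$ by (15). Lemma 2 with $w=0$ gives

$$MB_t(s_t')\le3M\|H_ts_t'\|\|s_t'\|=O(M\varphi S\cdot\sigma G)=O(c\sigma G).$$

This again contradicts (17). We conclude that $D(\sigma+MS)>c\sigma/J^2$. $\square$

*Proof of Corollary 2.* Both oracles terminate. The floor ends the downward search, and Lemmas 1 and 2 with (7) show that every sufficiently large $\lambda$ is valid.

Apply Theorem 1 with $J=O(\log\frac1\sigma)$ and $\kappa=CJ^2$ from Theorem 3. Then $J^2\kappa=O(\log^4\frac1\sigma)$. The condition $\sigma^2\le1/(20J\kappa)$ holds for all $\sigma$ below an absolute constant. The two choices of $\sigma$ are handled as in Corollary 1, with the constant $1/31$ replaced by $c$. $\square$

## C Proofs for Section 4

### C.1 Proof of Theorem 4

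We use one property of $\mathcal O_{\mathsf{aMSN}}$, which is read off from [4, Algorithm 2]. If its first guess is invalid and twice that guess is valid, it returns the exact step for twice the guess. So if $\lambda_0$ is valid and $\lambda_0/2$ is invalid at $x_0,\ldots,x_{T-1}$, then (8) uses $\lambda_0$ throughout.

Multiplying $f$ and $\lambda_0$ by the same constant changes neither the iterates nor the claims. We may therefore choose $\lambda_0$ freely.

**A zigzag instance.** Take $\lambda_0=1$ and

$$f(p,y)=\frac\mu2p^2+h(y),\qquad h(y)=2y^2-\frac3{\pi^2}\cos\pi y,\qquad\mu=\frac1{7T}.$$

Start from $p_0=49T/\sigma$ and $y_0=1$. Since $h''\ge1$ and $|h'''|\le3\pi$, we may take $M=L_2=3\pi$. The minimizer is the origin, and $R\le50T/\sigma$.

At $y=\pm1$ we have $h'=\pm4$ and $h''=1$. The step with $\lambda=1$ maps $(p,\pm1)$ to $(p/(1+\mu),\mp1)$. Along this sequence, $p_t\in[\frac67p_0,p_0]$ for all $t\le T$, because $(1+\mu)^T\le e^{1/7}<\frac76$. Note that $\sigma\mu p_0=7$, and that only the $y$ coordinate contributes to $E$. At each $x_t$ with $t<T$:

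- For $\lambda=1$, we have $\|E\|=6$ and $\sigma\lambda\|s\|\ge\sigma\mu p_{t+1}\ge6$. So $\lambda=1$ is valid.
- For $\lambda=\frac12$, the $y$ coordinate moves by $\frac83$, and $\|E\|=8-\frac{3\sqrt3}{2\pi}>7.17$. Also $\sigma\lambda\|s\|\le\sqrt{49+16/9}<7.13$. So $\lambda=\frac12$ is invalid.

The iteration therefore follows this sequence, and

$$f(x_T)-\min f\ge\tfrac12\mu p_T^2\ge126\,T/\sigma^2.$$

Since $\|\nabla f(x_0)\|\le9/\sigma$, this proves (a). It also proves the bound $cL_2R^3\sigma/T^2$ in (b).

**An instance with narrow bumps.** Take $\lambda_0=1/\sigma$ and $G=2T+16/\sigma$. On the real line, define

$$x_0=0,\qquad x_{t+1}=x_t+s_t,\qquad s_t=\frac{G-t}{1+1/\sigma}\in[4,\sigma G]\qquad(t<T).$$

Let $Z=x_T+2T\sigma G$, and define $f$ by $f'(0)=-G$ and

$$f''(x)=\sum_{t=0}^T(1-|x-x_t|)_++(x-Z)_+.$$

The summands have disjoint supports, so $f$ is convex and $L_2=1$. Also $f'(x_t)=-(G-t)$ and $f''(x_t)=1$. Hence $s_t$ is the step at $x_t$ for $\lambda_0$.

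To the left of $Z$ we have $0\le f''\le1$. Thus $|E(s_t)|\le s_t=\sigma\lambda_0s_t$, and $\lambda_0$ is valid.

The step $s'$ for $\lambda_0/2$ lies in $[s_t,2s_t]$, so it ends before $Z$. The bumps are centered at least $4$ apart and $s'\ge4$, so

$$\int_{x_t}^{x_t+s'}f''\le\frac12+\frac{s'+1}4<\frac{s'}2.$$

It follows that $|E(s')|>s'/2=\sigma\frac{\lambda_0}2s'$, and $\lambda_0/2$ is invalid. The iterates of (8) are therefore $x_0,\ldots,x_T$.

On $[x_T+1,Z]$ the slope of $f$ is $-G'$, where $G'=G-T-\frac12\ge G/2$. The minimizer is $Z+\sqrt{2G'}$. Hence $R\le3T\sigma G+\sqrt{2G}$, and

$$f(x_T)-\min f\ge G'\Big(2T\sigma G+\tfrac23\sqrt{2G'}\Big)\ge\frac{GR}5.$$

Finally, $R^2/G\le18T^2\sigma^2G+4=O(1+\sigma T^2+\sigma^2T^3)$. This proves the second bound in (b).

For the last inequality in (b), use the first bound when $\sigma\ge T^{-1/3}$ and the second otherwise. $\square$

### C.2 Proof of Proposition 1

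Let $N=T+1$. Define $h(t)=0$ for $t\le0$ and $h(t)=e^t-1-t-\frac{t^2}2-\frac{t^3}6$ for $t\ge0$. Then $h$ is convex and $C^3$, and $0\le h'''\le2h''+1$. For orthonormal vectors $u_1,\ldots,u_N\in\mathbb R^{2N}$, set

$$f(x)=\tfrac12\|x\|^2-G\langle u_1,x\rangle+\sum_{i<N}h(\langle u_i-u_{i+1},x\rangle).$$

We have $\|u_i-u_{i+1}\|=\sqrt2$ and $\sum_i\langle u_i-u_{i+1},v\rangle^2\le4\|v\|^2$. Hence (1) holds with $M=4\sqrt2\le6$.

Define $z_N=1$. For $i=N-1,\ldots,1$, define $z_i>z_{i+1}$ by

$$h'(z_i-z_{i+1})=\sum_{j>i}z_j,$$

and put $G=\sum_jz_j$. Differentiating $f$ shows that $\sum_iz_iu_i$ is its minimizer.

Choose $K=O(\log N)$ such that $h'(K)\ge N(1+NK)$. By backward induction, $z_i-z_{i+1}\le K$ and $z_i\le1+NK$ for all $i$. This gives $R=O(N^{3/2}\log N)$ and $\|\nabla f(0)\|=G=O(N^2\log N)$.

Let $y_1,\ldots,y_T$ be the algorithm's queries and let $y_N$ be its output. Once $y_t$ is produced, choose $u_t$ orthogonal to $y_1,\ldots,y_t$ and to $u_1,\ldots,u_{t-1}$. Since $h$, $h'$ and $h''$ vanish at $0$, the answer at $y_t$ depends only on $u_1,\ldots,u_t$. The construction is therefore consistent.

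The output is orthogonal to $u_N$, so it lies at distance at least $z_N=1$ from the minimizer. Since $f$ is $1$-strongly convex, its error is at least $\frac12$. $\square$
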